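# Optimal Bidirectional Estimation of Personalized PageRank on Directed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lofgren's thesis estimates a personalized PageRank score of size at least $\delta$ to relative error $\epsilon$ in time $O\big(\frac1{\alpha\epsilon}\sqrt{d/\delta}\big)$, averaged over targets. Here $d$ is the average degree and $\alpha$ is the teleport probability. We improve this to
$$\tilde O\left(\frac1\epsilon\sqrt{\frac{d+1/\alpha}{\alpha\delta}}\right)$$
on all directed graphs, in the same access model and without preprocessing. We prove a matching lower bound, up to logarithmic factors, when $d$, $1/\alpha$ and $1/\epsilon$ are at most a small power of $1/\delta$. For $\ell$-step transition probabilities, we improve the dependence on the length from $\ell^{3/2}$ to $\tilde O(\ell)$, which is also optimal.

## 1. Introduction

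Let $G=(V,E)$ be a directed graph with $n$ vertices, $m=dn$ edges and transition matrix $P$. Every vertex has an out-edge. Put
$$L=1/\alpha,\qquad Q=(1-\alpha)P.$$
A *walk* $X_0,\dots,X_{T-1}$ stops at each step with probability $\alpha$, and otherwise moves according to $P$. Thus $\mathbb ET=L$. The personalized PageRank is $\pi(s,t)=\Pr_s[X_{T-1}=t]$.

We use the adjacency-list model. A query returns an in-degree, an out-degree, or the $i$-th in- or out-neighbor of a vertex. Arithmetic has unit cost. As in [1], the upper bounds also hold for weighted graphs, provided in-neighbor queries return transition probabilities and a step can be sampled in constant time.

An *$(\epsilon,\delta)$-estimator* for a score $p$ must, on every input $(G,s,t)$, return $\hat p$ with
$$\Pr\big[\,|\hat p-p|\le\epsilon\max\{p,\delta\}\,\big]\ge 2/3.$$
Taking medians boosts the success probability. The *average* cost of an estimator is its expected cost for the worst $G$ and $s$ and a uniformly random $t$. The notation $\tilde O$ hides polylogarithmic factors in all parameters.

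### Previous results

The estimator of Lofgren, Banerjee and Goel ([2], and [1, Theorem 2]) has average time
$$O\Big(\frac L\epsilon\sqrt{d/\delta}\Big).\tag{1}$$
Its backward phase, due to Andersen et al. [4], approximates $\pi(\cdot,t)$ to additive error $r$ in average time $O(dL/r)$ [5]. For $P^\ell(s,t)$, Banerjee and Lofgren ([3], and [1, Theorem 6]) obtain $\tilde O(\ell^{3/2}\sqrt{d/\delta}/\epsilon)$.

For **constant** $\alpha$ and $\epsilon$, Bertram, Jensen, Thorup, Wang and Yan [6] show that the complexity is $\tilde\Theta(\min\{m,\sqrt{d/\delta},1/\delta\})$. In that regime they also give an algorithm that is instance-optimal when $n$ is unknown [7]. Faster algorithms are known with extra queries, such as in-lists sorted by out-degree [6, 8].

On **undirected** graphs, the dependence on $\alpha$ was recently improved by Wei and Yang [9], Cui, Wei and Yang [10], Zhou [11], and Li, Xu, Yang and Zhou [12]. The last of these removes the factor $1/\alpha$ from the cost of local push.

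To my knowledge, on directed graphs in the standard model, the dependence on $\alpha$ in (1) and the dependence on $\ell$ above had been neither improved nor shown optimal.

### New results

**Theorem 1.** There is an $(\epsilon,\delta)$-estimator for $\pi(s,t)$ with average time
$$\tilde O\left(\frac1\epsilon\sqrt{\frac{L(d+L)}{\delta}}\right).$$
Its average number of queries is $O\big(\frac1\epsilon\sqrt{LD/\delta}\big)$, where $D=d+L\log\frac{2n}{\epsilon\delta}$.

Up to logarithms, this improves (1) by a factor $\sqrt{\min\{d,1/\alpha\}}$. At the standard threshold $\delta=1/n$, the bound $\frac{\sqrt m}{\alpha\epsilon}$ becomes $\frac1\epsilon\big(\sqrt{m/\alpha}+\sqrt n/\alpha\big)$. There is no gain for constant $\alpha$, and Theorem 4 shows that none is possible in general.

**Theorem 2.** Given $t$ and $r\in(0,1)$, one can compute in average time $\tilde O((d+L)/r)$ a sparse vector that, with probability at least $0.98$, is within $r$ of $\pi(v,t)$ at every $v$.

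**Theorem 3.** For a given length $\ell\ge1$, there is an $(\epsilon,\delta)$-estimator for $P^\ell(s,t)$ with average time
$$O\left(\frac\ell\epsilon\sqrt{\frac{d\log 2\ell}{\delta}}\right).$$

**Theorem 4.** There is an absolute constant $c>0$ with the following property. Let $\epsilon\le c$, $d\ge1$, $L\ge2$ and $\ell\ge7$, with $d,L,\ell,1/\epsilon\le\delta^{-c}$. On unweighted graphs with $n=\Theta(1/\delta)$ vertices and $O(dn)$ edges, every $(\epsilon,\delta)$-estimator has average query cost
$$\Omega\left(\frac1\epsilon\sqrt{\frac{L\,(d+L/\log^3L)}{\delta}}\right)\ \text{ for }\pi(s,t),\qquad
\Omega\left(\frac\ell\epsilon\sqrt{\frac d\delta}\right)\ \text{ for }P^\ell(s,t).$$

In this range, Theorems 1 and 3 are therefore optimal in all four parameters at once, up to logarithms. In particular, the acceleration achieved on undirected graphs is impossible on sparse directed graphs.

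### Ideas and their sources

Backward push may scan the in-list of a vertex whose score is as small as $\alpha r$. We scan only vertices of score $\Omega(r)$. To find them, we send forward walks, called *scouts*, from the boundary of the explored set. A scout earns fuel by passing next to that set and spends one unit per step. Scouts from low-score vertices are cheap, while a maximal inequality shows that scouts from some high-score vertex are likely never to run out of fuel.

Several ingredients are borrowed. Solving a system restricted to an explored set appears in [9, 13]. Lemma 5 uses Kac's second-moment argument, and Lemma 6 uses the covering argument from the maximal ergodic theorem. Randomized rounding of pushes comes from [8]. Hiding an edge in a dense bipartite graph shared by many targets follows [6].

The only substantial external tool is the directed Laplacian solver of Cohen et al. [14], with the reductions of [15]. We use the following special case.

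**Solver.** Let $Q'$ be a nonnegative $N\times N$ matrix with $z$ nonzero entries and row sums at most $1-\alpha$, and let $\|b\|_\infty\le1$. In time $(N+z)\operatorname{polylog}\frac{N}{\alpha\xi\beta}$ one can compute $x$ such that $\|x-(I-Q')^{-1}b\|_\infty\le\xi$ with probability at least $1-\beta$.

It is needed only for the running times in Theorems 1 and 2.

## 2. Estimation from a cover

Fix $t$ and write $h(v)=\pi(v,t)$. Then $h=\alpha e_t+Qh$. By the Markov property, $h(v)\le h(t)$ for all $v$.

Call a set $S\ni t$ an *$r$-cover* if $h(v)\le r$ for every $v\notin S$. Given such a set, let $f(v)$ be the probability that the walk from $v$ stays in $S$ and ends at $t$. Thus $f=0$ outside $S$, and $f=\alpha e_t+Qf$ on $S$. Define
$$\rho=\mathbf 1_{V\setminus S}\cdot Qf,\qquad Y=f(X_0)+\sum_{k<T}\rho(X_k).$$

**Lemma 5.** If $S$ is an $r$-cover, then $0\le h-f\le r$, and for every $v$,
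$$\mathbb E_vY=h(v),\qquad \operatorname{Var}_vY\le2r\min\{r,h(v)\}.$$

*Proof.* Put $g=h-f$. Then $g(v)$ is the probability that the walk visits $V\setminus S$ and ends at $t$. Conditioning on the first such visit gives $0\le g\le r$.

On $S$ we have $g=Qg$. Outside $S$ we have $g=h=Qf+Qg$. Hence $g=\rho+Qg$ everywhere, so $R=\sum_{k<T}\rho(X_k)$ has mean $g(v)$. By the Markov property,
$$\mathbb E_vR^2\le2\,\mathbb E_v\sum_{k<T}\rho(X_k)\sum_{k\le j<T}\rho(X_j)
=2\,\mathbb E_v\sum_{k<T}\rho(X_k)g(X_k)\le2r\,g(v).\qquad\square$$

Once the in-lists of $S$ have been read, the solver gives $f$, and hence $\rho$, to entrywise error $\xi$. This takes time nearly linear in the size of those lists, and the error changes $Y$ by at most $2\xi T$. Since $\mathbb ET^2\le2L^2$, the mean of $w$ computed samples from $v$ has root-mean-square error at most
$$\sqrt{2r\min\{r,h(v)\}/w}+3\xi L.\tag{2}$$

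## 3. Finding a cover

We describe one *phase*, which turns a $2r$-cover into an $r$-cover. Let $J$ be a positive multiple of $4$, chosen later.

### 3.1 Tests

Apply (2) to the given $2r$-cover with $\xi=\alpha r/100$. A constant number of walks then estimates $h(v)$ to within $r/8$ with probability at least $3/4$.

A *test* of $v$ takes the median of $O(J)$ such estimates and clips it to $[0,1]$. It aborts and returns $0$ if its total walk length exceeds a large constant times $JL$. Thus a test always costs $O(JL)$ queries. By Chernoff bounds, its value $\hat h(v)$ satisfies
$$|\hat h(v)-h(v)|\le r/8\tag{3}$$
with probability at least $1-e^{-J}$.

Each vertex is tested at most once per phase. For the analysis, imagine that all $n$ test values are drawn in advance. Call the phase *sound* if (3) holds for every $v$. Call $v$ *admissible* if $\hat h(v)\ge3r/8$. In a sound phase:

- every $v$ with $h(v)\ge r/2$ is admissible;
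- every admissible $v$ has $h(v)\ge r/4$ and $\frac12h(v)\le\hat h(v)\le\frac32h(v)$.

We cannot afford to test every in-neighbor of the explored set, since that would restore the product $dL$. The scouts decide which vertices to test.

### 3.2 Scouts

For a set $A$ of admissible vertices, define the *fuel* $F_A(v)$ as follows. It is $\infty$ for $v\in A$. For $v\notin A$, it is
$$\frac{24L}{r}\sum_{x\in A}Q(v,x)\hat h(x),$$
rounded down to an element of $\{0,1,2,4,8,\dots\}$. Fuel is nondecreasing in $A$.

Put $\psi_A(v)=\sum_{x\in A}Q(v,x)h(x)$. In a sound phase,
$$\frac{6L}{r}\psi_A(v)-1\le F_A(v)\le\frac{36L}{r}\psi_A(v)\qquad(v\notin A).\tag{4}$$

Every vertex $u$ owns $J$ scouts. These are independent walks from $u$, generated lazily and independently of the tests. A *step* of a scout flips the stopping coin and, unless the scout stops, samples the next vertex.

**The phase.** Test $t$ and read its in-list. If $t$ is not admissible, return $\{t\}$. Otherwise set $A=\{t\}$, apply the following rules until neither applies, and return $A$.

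1. An unstopped scout with history $X_0,\dots,X_j$ takes a step if $\sum_{k\le j}F_A(X_k)\ge j+1$, evaluated with the current $A$.
2. When $J/4$ scouts of an untested vertex $u$ have stopped, test $u$. If $u$ is admissible, add it to $A$, read its in-list and update the fuel.

A scout that lacks fuel waits, and may resume when $A$ grows.

### 3.3 Analysis

Let $U\subseteq V\setminus\{t\}$, and let $\tau$ be the first $k$ such that $k=T$ or $X_k\notin U$. For every $u$ and every set $A$ disjoint from $U$, the Markov property gives
$$h(u)=\mathbb E_u[h(X_\tau);\,\tau<T],\qquad
\mathbb E_u[h(X_\tau);\,\tau<T,\ X_\tau\in A]=\mathbb E_u\sum_{k<\tau}\psi_A(X_k).\tag{5}$$

Call a walk *$A$-funded* if $\sum_{k\le j}F_A(X_k)\ge j+1$ for every $j<T$.

**Lemma 6.** In a sound phase, let $A\ni t$ be a set of admissible vertices that is not an $r$-cover. Then there is $u\notin A$ with $h(u)\ge r/2$ whose walk is $A$-funded with probability at least $1/2$.

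*Proof.* Let $U=\{v\notin A:h(v)\ge r/2\}$, and start a walk at a vertex $v_0\notin A$ with $h(v_0)>r$. In the first identity of (5), exits to vertices outside $A$ contribute at most $r/2$. Hence $\mathbb E\sum_{k<\tau}\psi_A(X_k)>r/2$. By (4) and $\mathbb E\tau\le L$,
$$\mathbb E\sum_{k<\tau}F_A(X_k)>2L.\tag{6}$$

Call an index $i<T$ *bad* if the suffix starting at $i$ is not $A$-funded. Each bad $i$ starts an interval of indices whose total fuel is less than its length. Take such an interval for the first bad index, then one for the first bad index after that interval, and so on. These intervals are disjoint and cover all bad indices. Therefore, on every sample path,
$$\sum_{i\text{ bad}}F_A(X_i)\le T.$$

Let $p(v)$ be the probability that a walk from $v$ is $A$-funded. Taking expectations and using the Markov property,
$$\mathbb E\sum_{k<\tau}F_A(X_k)\big(1-p(X_k)\big)\le L.$$
If $p<1/2$ throughout $U$, this contradicts (6). $\square$

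**Lemma 7.** Fix test values for which the phase is sound. The phase returns an $r$-cover with probability at least $1-ne^{-J/8}$. Its expected number of queries is
$$O\Big(d_{\rm in}(t)+JL+\frac1r\sum_v\big(d_{\rm in}(v)+JL\big)h(v)\Big).\tag{7}$$

*Proof.* If $t$ is not admissible, then $h\le h(t)<r/2$ and both claims hold. So assume that $t$ is admissible.

*Correctness.* Put $A_0=\{t\}$. While $A_i$ is not an $r$-cover, let $A_{i+1}=A_i\cup\{u_i\}$, where $u_i$ is given by Lemma 6. This sequence does not depend on the scouts. By Hoeffding's inequality, with probability at least $1-ne^{-J/8}$ every $u_i$ owns at least $J/4$ scouts whose complete walks are $A_i$-funded.

Assume this event, and let $A^*$ be the output. If $A_i\subseteq A^*$, those walks are $A^*$-funded. Since rule 1 no longer applies at the end, these scouts have all stopped. Thus $u_i$ was tested and added. By induction, $A^*$ contains every $A_i$, and so it is an $r$-cover.

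*Cost.* At all times $A\subseteq B:=\{v:h(v)\ge r/4\}$. Reading in-lists therefore costs $O(\sum_vd_{\rm in}(v)h(v)/r)$.

Consider a scout of $u$, and apply (5) with $U=V\setminus B$. By rule 1 and (4), the number of steps it takes from positions $k<\tau$ is at most
$$\frac{36L}{r}\sum_{k<\tau}\psi_B(X_k).$$
This bound holds however $A$ evolves, and its expectation is at most $36Lh(u)/r$.

The scout takes at most $T-\tau$ further steps. By (5),
$$\mathbb E(T-\tau)=L\Pr[\tau<T]\le4Lh(u)/r.$$
So it takes at most $40Lh(u)/r$ steps in expectation.

Each step stops the scout with probability $\alpha$, independently of the past. Hence the scout stops during the phase with probability at most $40h(u)/r$. By Markov's inequality, rule 2 tests $u$ with probability at most $160h(u)/r$. Summing the costs of scouts and tests over $u$ gives (7). $\square$

**Implementation.** The scouts of $u$ are created when $F_A(u)$ first becomes positive, and each of them then takes at least one step. Each scout stores its fuel balance, and each vertex stores the list of scout visits to it. When the fuel of a vertex changes, we traverse its list, update the balances, and queue the scouts that can move.

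Because of the rounding, the fuel of each vertex changes $O(\log(2L/r))$ times. The running time is therefore within polylogarithmic factors of the number of steps taken and edges read.

## 4. Proofs of Theorems 1 and 2

Let $r<1$ be a power of two. Start from the $1$-cover $\{t\}$ and run phases with parameters $1/2,1/4,\dots,r$. Take $J=\Theta(\log(2n/r))$ with a large constant, and give each solver call failure probability $e^{-J}$. With probability at least $1-1/(100n)$, every phase is sound and returns a cover.

Since $\sum_t\pi(v,t)=1$, the average of (7) over $t$ is $O((d+JL)/r')$ for the phase with parameter $r'$. These bounds sum geometrically.

For arbitrary test values, a phase makes $O(m+nJL)$ queries in expectation. Soundness is determined before the scouts are drawn, so unsound phases contribute only $O(d+JL)$ each to the expectation. Each solver call is charged to the in-lists already read.

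We therefore obtain an $r$-cover with average query cost
$$O\left(\frac{d+L\log(2n/r)}{r}\right)\tag{8}$$
and average time $\tilde O((d+L)/r)$.

**Proof of Theorem 2.** Compute an $r/2$-cover, and compute $f$ to error $r/2$ with failure probability $1/100$. Apply Lemma 5. $\square$

**Proof of Theorem 1.** Let $r^*=\epsilon\sqrt{\delta D/L}$. If $r^*\ge1$, plain Monte Carlo costs $O(L/(\epsilon^2\delta))$, which is within the claimed bound.

Otherwise, round $r^*$ down to a power of two $r$ and compute an $r$-cover. Solve to accuracy $\xi=\alpha\epsilon\delta/100$, with failure probability $1/100$. Return the mean of $w=\lceil50r/(\epsilon^2\delta)\rceil$ samples of $Y$ from $s$.

By (2), the root-mean-square error is at most $\frac14\epsilon\max\{h(s),\delta\}$. The total failure probability is thus at most $1/16+2/100$. By (8), the average number of queries is
$$O(D/r+wL)=O\big(\tfrac1\epsilon\sqrt{LD/\delta}\big).$$
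The time is larger by polylogarithmic factors. $\square$

## 5. Fixed-length walks: proof of Theorem 3

Let $h_k=P^ke_t$, $J=\lceil\log_2 2\ell\rceil$ and $r=\epsilon\sqrt{dJ\delta}$. If $r\ge1$, Monte Carlo meets the bound, so assume $r<1$.

**Exploration.** Set $x_0=e_t$. For $k=1,\dots,\ell$, obtain $x_k$ from $Px_{k-1}$ by rounding each entry $y<r$ to $r$ with probability $y/r$, and to $0$ otherwise. Then $\mathbb Ex_k=h_k$. Moreover, deterministically,
$$x_k\le h_k+r.$$
Indeed, $Px_{k-1}\le h_k+r$ by induction, and rounding never raises an entry above $r$. Since nonzero entries are at least $r$,
$$\frac{h_k(v)}{h_k(v)+r}\le\Pr[x_k(v)>0]\le\frac{h_k(v)}r.\tag{9}$$

Run this process $J$ times independently, and let $S_k$ be the union of the supports of the vectors $x_k$. By the upper bound in (9) and $\sum_tP^k(v,t)=1$, the average time is $O(J\ell d/r)$, using hashing. By the lower bound, whenever $h_k(v)>r$,
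$$h_k(v)\Pr[v\notin S_k]\le h_k(v)\Big(\frac r{h_k(v)+r}\Big)^J\le r\,2^{1-J}\le\frac r\ell.\tag{10}$$

**Estimation.** Discard the rounded values. Within the same time bound, compute
$$f_0=e_t,\qquad f_k=\mathbf 1_{S_k}\cdot Pf_{k-1},\qquad \rho_k=\mathbf 1_{V\setminus S_k}\cdot Pf_{k-1}.$$
By induction, $h_k-f_k=\sum_{j=1}^kP^{k-j}\rho_j$.

For an $\ell$-step walk from $s$, put $R=\sum_{k=1}^\ell\rho_k(X_{\ell-k})$. Given the sets $S_k$, the variable $f_\ell(s)+R$ has mean $h_\ell(s)$. As in Lemma 5,
$$\mathbb E[R^2\mid S_1,\dots,S_\ell]\le2\sum_{k=1}^\ell\sum_vP^{\ell-k}(s,v)\,\rho_k(v)\,h_k(v).$$

The terms with $h_k(v)\le r$ contribute at most $2rh_\ell(s)$. For the other terms, use $\rho_k(v)\le h_k(v)\mathbf 1[v\notin S_k]$ and (10). Their expected contribution is at most
$$\frac{2r}\ell\sum_{k=1}^\ell\sum_vP^{\ell-k}(s,v)h_k(v)=2rh_\ell(s).$$

So the mean of $w=\lceil12r/(\epsilon^2\delta)\rceil$ samples has mean squared error at most $\epsilon^2\delta h_\ell(s)/3$. Chebyshev's inequality gives the required accuracy. The total time is $O(J\ell d/r+w\ell)$, as claimed. $\square$

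## 6. Lower bounds: proof of Theorem 4

The letters $A,B,R$ have new meanings in this section. The algorithm may know the vertex set and query any vertex. We give a general construction and then apply it to three gadgets.

### 6.1 Cells, wires and plugs

A *wire* is a directed path with vertices at depths $0,\dots,3\Lambda$ and a loop at its end. A *cell* is a possibly random digraph on a fixed vertex set, with designated exit vertices. It has a finite set of *plugs*, divided into $M$ equally large *colors*.

A plug attaches a wire to the cell. It redirects into the cell the out-edge of one wire vertex of depth greater than $\Lambda$. It may also change other edges among that vertex and the vertices of the cell.

A query at a cell vertex *hits* a plug if inserting the plug changes the answer. For an integer $q\ge1$, the cell is *$q$-hard* if the following holds for every color: an adaptive algorithm making $q$ queries to the unplugged cell hits an independent, uniformly random plug of that color with probability at most $1/100$.

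**The random instance.**

- Take layers $0,\dots,3\Lambda$ of $W$ vertices each. In every layer, assign the vertices to wires $1,\dots,W$ by an independent uniform bijection.
- Attach wire $w$ to its own independent cell $w$ by a uniformly random plug.
- The source $s$ points to $A$ fixed vertices of layer $0$. The wires starting there are *active*.
- Join the exits by fixed edges to a fixed graph, the *back end*.

Partition the cells into fixed blocks of size $B$. Fix one block and one color. Let $\mathcal O$ be the set of cells in that block whose plug has that color, and let $Z$ be the number of these whose wire is active. Put
$$\nu=\mathbb E|\mathcal O|=\frac BM,\qquad\mu=\mathbb EZ=\frac{AB}{WM}.$$

**Lemma 8.** There is an absolute constant $\gamma>0$ with the following property. Suppose the cell is $q$-hard, $A,B\le W/4$ and $\mu\ge\gamma^{-2}$. Then an algorithm making at most
$$R=\gamma\min\{A\Lambda,\,Bq,\,W\}$$
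queries outputs a number within $\gamma\sqrt\mu$ of $Z$ with probability at most $1/5$.

*Proof.* We may assume that the algorithm is deterministic. Say that cell $w$ is *found* if some query hits its plug or is made at a vertex of its wire.

*Step 1: few cells of $\mathcal O$ are found.* Fix $w$ in the block. The *blank run* is the run, cut off at $R$ queries, on the same instance with cell $w$ unplugged. It is independent of that cell's plug, and it agrees with the real run until $w$ is found.

The blank run queries wire $w$ with probability at most $R/(W-R)\le2\gamma$. To see this, condition on all cells and plugs, and reveal an entire wire $w'\ne w$ whenever it or its cell is queried. The revealed wires determine all answers until wire $w$ is queried. Up to that point, the vertex of wire $w$ in each layer is uniform among at least $W-R$ unrevealed vertices.

Let $E_w$ be the event that the blank run queries wire $w$, or hits the plug within its first $q$ queries to cell $w$. By hardness, $E_w$ has probability at most $\eta:=0.01+2\gamma$ conditional on any color.

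Let $H_w$ and $H'_w$ be the events that the real run and the blank run, respectively, make at least $q$ queries to cell $w$. Then
$$\{w\text{ found}\}\subseteq E_w\cup H'_w,\qquad H'_w\subseteq E_w\cup H_w.$$
Since $H'_w$ is independent of the color,
$$\Pr[w\text{ found}\mid w\in\mathcal O]\le2\eta+\Pr[H_w].$$
Also $\sum_w\Pr[H_w]\le R/q\le\gamma B$. So the expected number of found cells in $\mathcal O$ is at most $(0.02+5\gamma)\nu$.

Chebyshev's inequality gives $\Pr[|\mathcal O|<\nu/2]\le4/\nu\le4\gamma^2$. Together with Markov's inequality, this shows that at least $\nu/4$ cells of $\mathcal O$ are not found, except with probability $0.08+O(\gamma)$.

*Step 2: one matching is mostly unread.* The matchings between consecutive layers and the bijection of the last layer are independent and uniform. For some $I\in\{1,\dots,\Lambda\}$, the expected number of edges read between layers $I-1$ and $I$ is at most $R/\Lambda\le\gamma A$. Except with probability $2\gamma$, at most $A/2$ such edges are read.

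Condition on all the randomness other than this matching, and on the edges of it that were read. The output is now fixed, and the unread part of the matching is uniform. Let $W'$ be its size. Let $A'$ of its left endpoints be reachable from $s$, and let $B'$ of its right endpoints lead to cells of $\mathcal O$. Except with probability $0.08+O(\gamma)$,
$$W'\ge7W/8,\qquad A/2\le A'\le W/4,\qquad \nu/4\le B'\le W/4.$$

In that case $Z$ is a constant plus a hypergeometric variable of variance
$$\sigma^2\ge\frac{A'B'}{W'}\Big(1-\frac{A'}{W'}\Big)\Big(1-\frac{B'}{W'}\Big)\ge\frac\mu{16}.$$
A hypergeometric variable is distributed as a sum of independent Bernoulli variables [16]. Its characteristic function therefore has modulus at most $e^{-\sigma^2(1-\cos\theta)}$, so every point probability is $O(1/\sigma)$. The conditional success probability is thus $O((\gamma\sqrt\mu+1)/\sqrt\mu)=O(\gamma)$.

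The overall success probability is at most $0.08+O(\gamma)$, which is at most $1/5$ for small $\gamma$. $\square$

### 6.2 From counting to estimation

Suppose the cell is $q$-hard and has at most $N$ vertices and $O(dN)$ edges, where $\Lambda,M\le N$ and $N,q\le\delta^{-O(c)}$. For a small constant $c_1$, choose powers of two
$$W=\Theta\Big(\frac1{\delta N}\Big),\qquad A=\Theta\Big(\frac{R_0}\Lambda\Big),\qquad B=\Theta\Big(\frac{R_0}q\Big),\qquad\text{where }R_0=\frac{c_1}\epsilon\sqrt{WM\Lambda q}.$$
Then $\mu=\Theta(c_1^2/\epsilon^2)$, $W=\delta^{-1+O(c)}$ and $R_0=\delta^{-1/2\pm O(c)}$. If $c$ is small enough in terms of $c_1$, then $1\le A,B\le W/4$ and Lemma 8 applies with $R=\Theta(R_0)$.

Let $g=\lceil NB/M\rceil$, so that $Ag=\Theta(\mu/\delta)$. Each of our back ends will have $O(WN)$ vertices and edges and the following property.

> $(*)$ Each pair (block, color) has $g$ target vertices of its own. Each of them has score $\kappa Z/(Ag)$ from $s$, where $\kappa=\Theta(1)$ does not depend on the random choices.

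The graph then has $n=\Theta(WN)=\Theta(1/\delta)$ vertices and $O(dn)$ edges. A constant fraction of its vertices are targets.

Fix a target. With probability at least $0.9$ we have $Z\le10\mu$. In that case a correct $(\epsilon,\delta)$-estimate determines $Z$ to within $O(\epsilon\mu)$, which is at most $\gamma\sqrt\mu$ for small $c_1$.

Suppose the estimator made at most $R/10$ queries in expectation on this target. Cutting it off at $R$ queries would give success probability at least $2/3-0.1-0.1>1/5$, contradicting Lemma 8.

Averaging over the targets and then fixing the instance, we obtain a graph on which the average query cost is
$$\Omega(R_0)=\Omega\left(\frac1\epsilon\sqrt{\frac{\Lambda Mq}{N\delta}}\right).\tag{11}$$

**The back end for PageRank.** Take $\Lambda=\lceil L\rceil$, and let the cell have one exit per color. For each block and color, a hub receives an edge from that exit of every cell in the block. The hub points to $g$ targets, each of which has only a loop.

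Suppose that the undiscounted walk entering a plugged cell leaves through the exit of the plug's color. Suppose also that its transit time has mean $O(L)$ and a law independent of the plug. Then $(*)$ holds with $\kappa=\mathbb E(1-\alpha)^\theta$, where $\theta$ is the travel time from $s$ to the targets. By Jensen's inequality, $\kappa\ge(1-\alpha)^{O(L)}=\Omega(1)$.

### 6.3 The term $\sqrt{Ld}$

We may assume that $d\ge10$ is an integer. The cell consists of $\Lambda$ complete bipartite graphs $U_i\to V_i$ with $|U_i|=|V_i|=d$. Every vertex of every $V_i$ points to a single exit, and $M=1$.

A plug selects one of the $\Lambda d^2$ bipartite edges and subdivides it by the last vertex of the wire, preserving positions in the adjacency lists. Each query hits at most one plug, so the cell is $\lfloor\Lambda d^2/100\rfloor$-hard. Since $N=O(\Lambda d)$, (11) gives
$$\Omega\big(\tfrac1\epsilon\sqrt{Ld/\delta}\big).$$

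### 6.4 Fixed-length walks

Take $\Lambda=M=\lfloor\ell/7\rfloor$ and the same bipartite graphs. Add a path $e_\Lambda\to\dots\to e_1$ with exit $e_1$, and let the vertices of $V_i$ point to $e_i$.

A plug of color $j\in\{1,\dots,\Lambda\}$ selects a bipartite edge. If the edge lies in the $i$-th graph, the plug subdivides it by the wire vertex of depth $2\Lambda+j-i$. The cell is again $\lfloor\Lambda d^2/100\rfloor$-hard.

The back end has one hub per block, fed by the exits of that block. The hub points to $g$ disjoint paths of $\ell$ vertices, each ending in a loop.

A walk from $s$ through a plug of color $j$ reaches the hub at time exactly $2\Lambda+j+3$. Take as the targets of color $j$ the vertices at position $\ell-2\Lambda-j-3\ge1$ on the paths. Then $(*)$ holds for $P^\ell(s,t)$ with $\kappa=1$, and (11) gives
$$\Omega\big(\tfrac\ell\epsilon\sqrt{d/\delta}\big).$$

### 6.5 The term $L$

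By Section 6.3, we may assume that $L$ exceeds a large constant. Choose $K=2^k=\Theta(L/\log L)$. We build a sparse cell in which the plug creates a hidden trap.

**Points and lines.** A *point* is a pair $(b,y)\in\{0,\dots,K-1\}\times\mathbb Z_{K^2}$. A *line* is a pair $(z,y_0)\in\mathbb Z_{K^2}^2$, and it contains the $K$ points $(b,y_0+zb)$. Each point lies on $K^2$ lines.

Two points with first coordinates $b\ne b'$ have *type* $i$ if $2^i$ is the largest power of two dividing $b-b'$. We use two elementary facts.

- On a line through a point $x$, exactly $K/2^{i+1}$ points have type $i$ with $x$, for $0\le i<k$.
- Two points of type $i$ lie on either $0$ or $2^i$ common lines. This is the number of solutions $z$ of $z(b-b')\equiv y-y'\pmod{K^2}$.

**The network.** For $0\le i\le k$, level $i$ consists of the $K^4$ triples $(z,b,y)$ with $z\in\mathbb Z_{K^2/2^i}$, $0\le b<2^i$ and $y\in\mathbb Z_{K^2}$. For $i<k$, such a triple points to the two triples
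$$\big(z\bmod (K^2/2^{i+1}),\ b+\beta2^i,\ y+\beta2^iz\big),\qquad\beta\in\{0,1\}.$$
A triple of level $k$ has a single edge to the point $(b,y)$.

Identify level $0$ with the lines. A walk from a line then reaches a uniformly random point of that line in $k+1$ steps.

**Tracks.** From each point $x$ runs a path, its *track*, with vertices at depths $0,\dots,2K$. Depth $0$ is $x$ itself, and depth $2K$ is the exit of color $x$. At each intermediate depth, the names of the $K^3$ vertices are permuted uniformly and independently.

The cell has $O(kK^4)$ vertices and edges, and $M=K^3$.

**Plugs.** A plug of color $x$ is a line $\lambda$ through $x$. The end of the wire points to $\lambda$. For every other point $x'$ of $\lambda$, of type $i$ with $x$, the out-edge at depth $2^i$ of the track of $x'$ is redirected to $\lambda$.

In each round starting at $\lambda$, the walk enters the track of $x$ with probability $1/K$, and then exits. With probability $2^{-i-1}$, it instead returns to $\lambda$ after $k+2+2^i$ steps. So the transit time has mean $O(Kk)=O(L)$, and its law does not depend on the plug.

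**Lemma 9.** Let $1\le j\le K$ and $q\le K^3/2$, and let $\mathcal Y$ be a set of points. An algorithm making $q$ queries to the unplugged cell queries the depth-$j$ vertices of at most $2q/j+2q|\mathcal Y|/K^3$ tracks of $\mathcal Y$ in expectation.

*Proof.* There are at least $j$ edge layers on each side of depth $j$. On each side, choose one from which at most $q/j$ edges are read in expectation. These two layers cut a segment out of every track.

Condition on all names outside the segments, and on which names form each segment. The assignment of segments to points is still a uniform bijection. Reading an edge of a chosen layer reveals one pair of this bijection, and other queries reveal nothing about it.

At most $2q/j$ segments are revealed in expectation. A query to an unrevealed segment lands on a track of $\mathcal Y$ with conditional probability at most $|\mathcal Y|/(K^3-q)$. Adding the two contributions proves the lemma. $\square$

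**Hardness.** Fix a color $x$, and let $\mathcal Y_i$ be the set of points that have type $i$ with $x$ and share a line with it. By the two facts above, $|\mathcal Y_i|=K^3/2^{2i+1}$. Each point of $\mathcal Y_i$ lies on a random line $\lambda$ through $x$ with probability $2^i/K^2$.

A query can hit the plug only at $\lambda$, or at depth $2^i$ or $2^i+1$ of the track of a point of $\mathcal Y_i\cap\lambda$. By Lemma 9, the probability of a hit is at most
$$\frac q{K^2}+\sum_{i<k}2\cdot\frac{2^i}{K^2}\Big(\frac{2q}{2^i}+\frac q{4^i}\Big)\le\frac{7kq}{K^2}.$$
So the cell is $q$-hard for $q=\lfloor K^2/(700k)\rfloor$.

Now $Mq/N=\Omega(K/k^2)=\Omega(L/\log^3L)$, and (11) gives
$$\Omega\left(\frac{L}{\epsilon\sqrt{\delta\log^3L}}\right).$$
Together with Sections 6.3 and 6.4, this proves Theorem 4. $\square$
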